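\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\avg}{\operatorname{avg}}

\begin{document}
\title{Attaining the Optimal Phase Transition of Covariance Based Random Access with an Order-Optimal Number of Antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A base station with $M$ antennas must find the $K$ active devices among $N$ from signature sequences of length $L$. Chen, Sohrabi, Liu, and Yu characterized when the unrestricted maximum likelihood estimator (MLE) succeeds as $M\to\infty$. By the upper bound theorem for polytopes, their condition requires, to first order, $L^2\ge 2K$ if it is to hold for all active sets (when $N\ge2K$), and $L^2\ge 2KN/(N+K)$ if it is to hold for most. This paper shows that both limits can be approached with finitely many antennas. For bounded $N/L^2$, we construct one signature matrix that comes within a factor $1+\eta$ of both limits and satisfies the condition with a margin independent of the dimensions. With $O(K)$ antennas the MLE then misclassifies an arbitrarily small fraction of the devices. A second construction, with $L^2=(1+\eta)2KN/(N+K)$, lets the MLE detect almost every active set exactly with $(2N/K)^{C}K\log K$ antennas, provided that $K$ is at least polylogarithmic in $N$. Conversely, at this length every signature matrix and every detector need $\Omega(K\log K+K(N/K)^{1/16})$ antennas. At any fixed activity ratio, the optimal phase transition and the optimal order of the number of antennas are therefore attained simultaneously.
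\end{abstract}

\section{Introduction}

In massive machine-type communications, a base station (BS) serves many devices, of which few transmit at any one time. Each active device announces itself with a preassigned non-orthogonal signature sequence. A BS with many antennas can detect these devices from the sample covariance matrix of the received signal \cite{Fengler}. For sequences of length $L$ this matrix has $L^2$ real degrees of freedom, so the number of detectable devices can be of order $L^2$.

The standard detector maximizes the likelihood over all nonnegative vectors of large-scale fading coefficients. Chen, Sohrabi, Liu, and Yu \cite{Chen} proved that this unrestricted maximum likelihood estimator (MLE) is consistent as $M\to\infty$ if and only if a certain null space meets a certain cone only at the origin. They verified this condition for random sequences when $K\le cL^2/\log^2(eN/L^2)$. They also found numerically that it undergoes a phase transition in the ratios $L^2/N$ and $K/N$, at a location that depends on the sequences.

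It is natural to ask how far the design of the sequences can move this transition. The question is meaningful only if the antennas are also counted. A null space can miss a cone by an arbitrarily small angle, and consistency says nothing about how large $M$ must then be.

This paper shows that, at a fixed activity ratio $K/N$, there is no trade-off between the sequence length and the order of $M$. The transition can be moved arbitrarily close to the best curve that is possible with infinitely many antennas, while the MLE detects the active set exactly with $O(K\log K)$ antennas. No detector can use fewer in order.

\subsection{Related Work}

Fengler, Haghighatshoar, Jung, and Caire \cite{Fengler} proved finite-antenna guarantees for nonnegative least squares and for a combinatorial MLE. They used random sequences, with $K$ at most a small constant times $L^2$ divided by a squared logarithm. Luo, Ma, Xu, and Wang \cite{Luo} located the transition for random sequences under a universality conjecture. Their curve behaves like $L^2\approx2K\log(N/K)$ for small $K/N$.

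The closest work is that of Zarucha, Jung, and Caire \cite{ZJC}. Using a deterministic codebook from \cite{ZJ}, they proved that the MLE is consistent for all active sets with $K\le\lceil L^2/2\rceil-1$, which is optimal for a guarantee over all sets. Their condition on $M$ involves a robustness constant of the codebook. They report that this constant is nearly zero, and argue that the shorter sequences must be paid for with significantly more antennas. We show that, for bounded $N/K$, giving up an arbitrarily small fraction of $K$ reduces this price to a constant factor.

The link between nonnegative recovery and faces of polytopes, including cyclic polytopes, is due to Donoho and Tanner \cite{DT}. Our lower bound on $L$ is a direct consequence of this link and of the theorems of Gale \cite{Gale} and McMullen \cite{McMullen}. It serves here as the benchmark. Our constructions use the restricted isometry theorem of Adamczak, Litvak, Pajor, and Tomczak-Jaegermann \cite{ALPT}, which was applied to rank-one matrices in \cite{FJ,Fengler}. They also use the division of vectors into compressible and spread ones from \cite{LPRT,RV}, and the idea of concatenation with inner blocks of logarithmic size \cite{Forney}.

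\subsection{Main Contributions}

\begin{itemize}
\item For bounded $N/L^2$, we construct signatures that satisfy the condition of \cite{Chen} with a dimension-free margin, up to the optimal limits for both worst-case and typical active sets (Theorem~\ref{thm.margin}). The squared error of the MLE is then $O(L^4/M)$.
\item We prove that the unrestricted MLE detects almost every active set exactly when $L^2\ge(1+\eta)2KN/(N+K)$ and $M\ge(2N/K)^CK\log K$ (Theorem~\ref{thm.exact}). The proof controls every coordinate of every global optimizer of the non-convex likelihood.
\item We prove that the factor $K\log K$ and a polynomial dependence on $N/K$ are each unavoidable, for all signatures and all detectors (Theorem~\ref{thm.converse}).
\end{itemize}

\subsection{Paper Organization and Notation}

Section~\ref{sec.model} gives the model, and Section~\ref{sec.mle} gives the estimator. Section~\ref{sec.phase} treats the phase transition, and Section~\ref{sec.exact} treats exact detection. Section~\ref{sec.conclusion} concludes. The proofs are in the Appendix.

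We write $[N]=\{1,\ldots,N\}$. The norm $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a linear map. Matrices carry the real inner product $\langle X,Y\rangle=\operatorname{Re}\tr(X^HY)$, with norm $\|\cdot\|_F$. Logarithms are natural. A Bernoulli$(p)$ set contains each index independently with probability $p$.

\section{System Model}\label{sec.model}

We use the model of \cite{Chen}. Device $n$ has a signature $s_n\in\C^L$ of unit norm, and $S=[s_1,\ldots,s_N]$. The coefficient $\gamma_n^0\ge0$ combines its activity, transmit energy, and large-scale fading. The active set is $\cF=\{n:\gamma^0_n>0\}$, and $K=|\cF|$. Antenna $m$ receives
\[
y_m=\sum_{n=1}^N\sqrt{\gamma_n^0}\,h_{nm}s_n+w_m,\qquad m\in[M],
\]
where $h_{nm}\sim\mathcal{CN}(0,1)$ and $w_m\sim\mathcal{CN}(0,\sigma^2I)$ are independent and $\sigma^2>0$. Thus the $y_m$ are independent with law $\mathcal{CN}(0,\Sigma^0)$, where
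\[
\Sigma(\gamma)=\sigma^2I+\sum_{n=1}^N\gamma_ns_ns_n^H,\qquad \Sigma^0=\Sigma(\gamma^0).
\]
The BS knows $S$ and $\sigma^2$.

\section{Covariance Based Detection with Finitely Many Antennas}\label{sec.mle}

\subsection{Problem Formulation}

Let $\hat\Sigma=M^{-1}\sum_my_my_m^H$. An MLE is any global solution $\hat\gamma$ of
\begin{equation}\label{eq.mle}
\underset{\gamma\ge0}{\operatorname{minimize}}\quad\log\det\Sigma(\gamma)+\tr\big(\Sigma(\gamma)^{-1}\hat\Sigma\big).
\end{equation}
A solution exists because the objective is continuous and coercive. The problem uses neither $K$ nor any bound on the coefficients. If the nonzero coefficients are at least $\gamma_{\min}$, device $n$ is declared active when $\hat\gamma_n\ge\gamma_{\min}/2$.

\subsection{A Quantitative Form of the Consistency Condition}

Define the cone $\cC(\cF)=\{x\in\R^N:x_n\ge0\text{ for }n\notin\cF\}$ and the \emph{margin}
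\[
\kappa(S,\cF)=\min\Big\{\Big\|\sum_nx_ns_ns_n^H\Big\|_F:\ x\in\cC(\cF),\ \|x\|=1\Big\}.
\]
By \cite[Theorems 2 and 6]{Chen}, the MLE is consistent if and only if $\kappa(S,\cF)>0$. The size of the margin controls the error at finite $M$. Robustness results of this kind appear in \cite{ZJC}. We need one with explicit dependence on the dimensions.

\begin{proposition}\label{prop.finite}
Let $M\ge10^4L^2$. For every $S$ and $\gamma^0$, with probability at least $1-e^{-L^2}$, every MLE satisfies
\[
\kappa(S,\cF)\,\|\hat\gamma-\gamma^0\|\le48\,\|\Sigma^0\|\,L/\sqrt M.
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app.finite}.
\end{IEEEproof}

\section{Phase Transition Analysis}\label{sec.phase}

\subsection{The Limit for Arbitrary Signature Sequences}

Let the \emph{weight} $\omega(\cF)$ be twice the smallest number of pairs $\{k,k+1\}$ that cover $\cF$. Equivalently, it is $|\cF|$ plus the number of maximal runs of consecutive integers in $\cF$ that have odd length. In particular $\omega(\cF)\le2|\cF|$. Put
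\[
m^\star=\frac{2KN}{N+K},\qquad\text{so that } K\le m^\star\le2K.
\]

\begin{proposition}\label{prop.limit}
Let $1\le K<N$ and $\eta\in(0,1)$.
\begin{enumerate}
\item For every $S\in\C^{L\times N}$, the number of $K$-subsets of $[N]$ with $\kappa(S,\cF)>0$ is at most the number of $K$-subsets with $\omega(\cF)\le L^2+1$.
\item The fraction of $K$-subsets with $|\omega(\cF)-m^\star|>\eta m^\star$ is at most $6\sqrt K e^{-\eta^2K/6}$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app.limit}.
\end{IEEEproof}

Thus, if $L^2+1<(1-\eta)m^\star$, the consistency condition fails for almost every active set, whatever the signatures. If $N\ge2K$, some $K$-set has weight $2K$, so consistency for all $K$-sets requires $L^2+1\ge2K$.

\subsection{Attaining the Limit with a Dimension-Free Margin}

\begin{theorem}\label{thm.margin}
For every $\eta\in(0,1)$ and $R\ge1$ there is a constant $C$ with the following property. If $L\ge C$ and $N\le RL^2$, then there is a matrix $S\in\C^{L\times N}$ with unit-norm columns and $\|S\|^2\le CL$ such that
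\[
\kappa(S,\cF)\ge1/C\qquad\text{for every }\cF\subseteq[N]\text{ with }\omega(\cF)\le(1-\eta)L^2 .
\]
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app.cluster} and \ref{app.margin}.
\end{IEEEproof}

The same matrix serves \emph{all} active sets with $2K\le(1-\eta)L^2$. By Proposition~\ref{prop.limit}, it also serves almost all active sets with $m^\star\le(1-2\eta)L^2$. Since $\|\Sigma^0\|\le\sigma^2+\|S\|^2\|\gamma^0\|_\infty$, Proposition~\ref{prop.finite} gives the following.

\begin{corollary}\label{cor.mse}
Let $S$ be as in Theorem~\ref{thm.margin}. Suppose that $\omega(\cF)\le(1-\eta)L^2$, $\|\gamma^0\|_\infty\le1$, $\sigma^2\le L$, and $M\ge10^4L^2$. With probability at least $1-e^{-L^2}$, every MLE satisfies $\|\hat\gamma-\gamma^0\|^2\le C'L^4/M$, where $C'$ depends only on $\eta$ and $R$. In particular, at most $4C'L^4/(M\gamma_{\min}^2)$ devices are misclassified.
\end{corollary}

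When $K$ is of order $L^2$, the fraction of errors is therefore $O(K/M)$.

The construction divides the devices into clusters of bounded size. The signatures of a cluster lie close together on a random polynomial curve. The covariance then depends on the moments of the coefficient vector of each cluster, with rapidly decreasing weights. If the active set of a cluster has weight $\omega$, nonnegativity forces its first $\omega+1$ weighted moments to dominate the rest. The cone $\cC(\cF)$ is thereby mapped close to the set of vectors with about $\omega(\cF)$ nonzero entries. On such vectors a random map remains stably invertible up to nearly $L^2$ nonzero entries.

\section{Exact Device Activity Detection}\label{sec.exact}

\subsection{Achievability}

Corollary~\ref{cor.mse} excludes all errors only when $M$ is of order $L^4$. The next theorem reduces this to $K\log K$. It also allows $N/K$ to grow.

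\begin{theorem}\label{thm.exact}
For every $\eta\in(0,1)$ and $\gamma_{\min}\in(0,1]$ there is a constant $C$ with the following property. Suppose that $N\ge2$, $(2\log N)^C\le K\le N$, and
\[
L^2\ge(1+\eta)\frac{2KN}{N+K},\qquad\text{and put}\quad M_0=\Big(\frac{2N}K\Big)^CK\log K .
\]
Then there is a matrix $S\in\C^{L\times N}$ with unit-norm columns such that the following holds for all but a fraction $1/K$ of the $K$-sets $\cF$. For every $\gamma^0$ with support $\cF$ and nonzero entries in $[\gamma_{\min},1]$, every $0<\sigma^2\le\sqrt K$, and every $M\ge M_0$, with probability at least $1-1/K$, every MLE satisfies
\[
\|\hat\gamma-\gamma^0\|_\infty\le\frac{\gamma_{\min}}3\sqrt{\frac{M_0}M}.
\]
In particular, thresholding recovers $\cF$ exactly.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app.exact}.
\end{IEEEproof}

If the columns are assigned to the devices by a uniformly random permutation, every fixed $K$-set is detected exactly with probability at least $1-2/K$.

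At $K/N=0.1$ and $0.01$, the curve predicted in \cite{Luo} for random signatures gives $L^2\approx0.27N$ and $0.052N$. Theorem~\ref{thm.exact} approaches $0.18N$ and $0.020N$. If $K=N^\theta$ with $0<\theta<1$, then $L^2=(2+\eta)K$ suffices with polynomially many antennas.

\subsection{Converse}

\begin{theorem}\label{thm.converse}
There are absolute constants $c>0$ and $K_0$ with the following property. Let $K_0\le K<N$ and $L^2\le4K$. Let $S$ be arbitrary, with any column norms, and let $\sigma^2>0$. Suppose that $\cF$ is a uniformly random $K$-set and that the nonzero coefficients are known to equal $1$. Any detector that recovers $\cF$ with probability at least $3/4$ requires
\[
M\ge cK\big(\log K+(N/K)^{1/16}\big).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app.converse}.
\end{IEEEproof}

For fixed $K/N$, Theorem~\ref{thm.exact} is therefore optimal in both resources. The length cannot be reduced below $m^\star$ to first order without losing the consistency of the MLE, and the order of $M$ cannot be reduced by any detector.

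\section{Conclusion}\label{sec.conclusion}

The best phase transition of the unrestricted MLE, $L^2=2KN/(N+K)$, can be approached with $\Theta(K\log K)$ antennas at any fixed activity ratio. The worst-case limit $L^2=2K$ can be approached with a dimension-free margin.

Several questions remain. Our constants are large and grow as $\eta\to0$, so the results establish scaling laws and do not give practical codebooks. The best exponent of $N/K$ is not determined, and our constant in Theorem~\ref{thm.margin} grows faster than any power of $R$. Finally, as in \cite{Chen}, we have analyzed global solutions of \eqref{eq.mle}. The behavior of coordinate descent on these signatures is open.

\appendix

\subsection{Proof of Proposition~\ref{prop.finite}}\label{app.finite}

Throughout the Appendix, $\Xi=\hat\Sigma-\Sigma^0$ and $\Delta=\Sigma(\hat\gamma)-\Sigma^0$.

\begin{lemma}\label{lem.noise}
Let $\Pi$ be the orthogonal projection onto a real subspace of Hermitian matrices of dimension at most $d\le M$. Then $\|\Pi\Xi\|_F\le12\|\Sigma^0\|\sqrt{d/M}$ with probability at least $1-e^{-d}$.
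\end{lemma}
\begin{IEEEproof}
For Hermitian $Y$ with $\|Y\|_F=1$, diagonalization gives $M\langle Y,\Xi\rangle/\|\Sigma^0\|=\sum_{m,i}\lambda_i(E_{mi}-1)$. Here the $E_{mi}$ are independent standard exponentials and $\sum_i\lambda_i^2\le1$. For $|\theta|\le1/2$ we have $\E e^{\theta(E_{mi}-1)}\le e^{\theta^2}$. Taking $\theta=\frac12\sqrt{d/M}$ shows that the sum exceeds $6\sqrt{dM}$ with probability at most $e^{-11d/4}$. A union bound over a $1/2$-net of size at most $5^d$ completes the proof.
\end{IEEEproof}

Put $Z=(\Sigma^0)^{-1/2}\Xi(\Sigma^0)^{-1/2}$. We claim that every MLE satisfies
\begin{equation}\label{eq.global}
\|Z\|_F\le1/8\quad\Longrightarrow\quad\|\Delta\|_F\le4\|\Sigma^0\|\,\|Z\|_F .
\end{equation}
Let $P=(\Sigma^0)^{1/2}\Sigma(\hat\gamma)^{-1}(\Sigma^0)^{1/2}$ have eigenvalues $p_i$, and let $u=\|P-I\|_F$. Comparing the objective at $\hat\gamma$ and at $\gamma^0$ gives
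\[
\sum_i(p_i-1-\log p_i)\le-\tr((P-I)Z)\le u\|Z\|_F .
\]
Since $x-1-\log x\ge(x-1)^2/(2\max\{1,x\})$, the left side is at least $u^2/(2+2u)$. Hence $u\le\frac83\|Z\|_F\le\frac13$, and $\|P^{-1}-I\|_F\le u/(1-u)\le4\|Z\|_F$. This proves \eqref{eq.global}.

Lemma~\ref{lem.noise}, applied to the whitened samples, gives $\|Z\|_F\le12L/\sqrt M\le1/8$ with the stated probability. Finally $\hat\gamma-\gamma^0\in\cC(\cF)$, so $\kappa(S,\cF)\|\hat\gamma-\gamma^0\|\le\|\Delta\|_F$.

\subsection{Proof of Proposition~\ref{prop.limit}}\label{app.limit}

The matrices $s_ns_n^H$ have trace one. Their convex hull is thus a polytope of dimension $d\le L^2-1$ with $N'\le N$ vertices. If $\kappa(S,\cF)>0$, the barycenter of the points indexed by $\cF$ has a unique representation as a convex combination of all $N$ points. The smallest face containing it is therefore a simplex with vertex set $\cF$, and this face contains no other point. It is proper because $K<N$. So the sets in part 1 inject into the proper $(K-1)$-faces. If $d\le1$, the claim is immediate.

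For $d\ge2$, the upper bound theorem \cite{McMullen} states that a $d$-polytope with $N'$ vertices has at most as many $(K-1)$-faces as the cyclic $d$-polytope on $[N']$. The cyclic polytope is simplicial. By Gale's evenness condition \cite{Gale}, each of its facets is a $d$-set whose maximal runs have even length, except possibly those containing $1$ or $N'$. Every proper face thus has weight at most $d+2\le L^2+1$. This proves part 1.

\begin{lemma}\label{lem.weight}
Let $\cF\subseteq[r]$ be Bernoulli$(p)$, and put $\delta=2p/(1+p)$. For $\eta\in(0,1)$,
\[
\Pr\big(|\omega(\cF)-\delta r|>\eta\delta r\big)\le2e^{-\eta^2\delta r/6}.
\]
\end{lemma}
\begin{IEEEproof}
Inspect the indices from left to right. On finding $k\in\cF$, take the pair $\{k,k+1\}$ and skip $k+1$. This gives a smallest cover. The inspections are independent trials, and if the $(b+1)$th success occurs at trial $i$, its index is $i+b$. Hence
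\[
\Pr(\omega(\cF)>2b)=\Pr(\operatorname{Bin}(r-b,p)>b).
\]
With $b_0=\delta r/2$, the binomial mean is $b_0-p(b-b_0)$. If $\eta b_0<1$, the claimed bound is trivial. Otherwise, apply the Chernoff bounds at $b=\lfloor(1\pm\eta)b_0\rfloor$.
\end{IEEEproof}

Take $r=N$ and $p=K/N$, so that $\delta N=m^\star\ge K$. The sequence $g(k)=k!\,e^k/k^k$ is increasing, and $g(K)\le e\sqrt K$. Therefore
\begin{equation}\label{eq.condition}
\Pr(\operatorname{Bin}(N,K/N)=K)=\frac{g(N)}{g(K)g(N-K)}\ge\frac1{e\sqrt K}.
\end{equation}
Conditioning on $|\cF|=K$ proves part 2.

\subsection{Clustered Signature Sequences}\label{app.cluster}

Let $B\in\R^{(\nu-1)\times r}$, where $\nu\ge2$. Write $(Bx)_{\le d}$ for the first $d$ entries of $Bx$, and $(Bx)_{>d}$ for the others. Given parameters $a$ and $\Lambda\ge1$, we say that $d$ \emph{resolves} $\cF\subseteq[r]$ if
\begin{equation}\label{eq.resolve}
\|x\|\le\Lambda\|(Bx)_{\le d}\|\quad\text{and}\quad\|(Bx)_{>d}\|\le\nu^{-a}\|(Bx)_{\le d}\|\qquad\text{for all }x\in\cC(\cF).
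\end{equation}

\begin{lemma}\label{lem.cluster}
For every $\eta\in(0,1)$ there is a constant $a$ with the following property. Let $\|B\|\le1$, $\Lambda\ge1$, $\ell\ge\nu^a$, and $100\ell\le J\le\ell^2/a$. Then there is a matrix $V$ with unit columns $v_{bk}\in\C^\ell$, indexed by $b\in[J]$ and $k\in[r]$, such that
\begin{equation}\label{eq.frame}
\frac{Jr}{32\ell}I\preceq VV^H\preceq\frac{32Jr}\ell I,
\end{equation}
and such that the following holds. Let $\cF\subseteq[J]\times[r]$ have sections $\cF_b\subseteq[r]$. If $d_b$ resolves $\cF_b$ for each $b$, and $\sum_bd_b\le(1-\eta)\ell^2$, then $\kappa(V,\cF)\ge\nu^{-a}\Lambda^{-2}$.
\end{lemma}

We use two known results. First, the singular values of a $k\times n$ matrix with independent $\mathcal{CN}(0,1)$ entries, where $k\le n$, lie within $\sqrt k+u$ of $\sqrt n$, except with probability $2e^{-cu^2}$. We need only the version with $C\sqrt k$ in place of $\sqrt k$ when $n/k$ is large, and the interval $[\sqrt n/2,2\sqrt n]$ when $n\ge100k$ and $k$ is large. These are standard; see \cite{Vershynin,BaiYin}.

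The second result is a special case of \cite[Theorem 3.3]{ALPT}, restated in \cite[Theorem 1]{FJ}. Let $X_1,\ldots,X_n\in\R^d$ be independent and centered, with identity covariance, and let their marginals in unit directions have $\psi_1$ norm at most $\psi$. Let $1\le s\le\min\{n,d\}$ and $\theta'\in(0,1)$. Then the restricted isometry constant of order $s$ of $d^{-1/2}[X_1,\ldots,X_n]$ is at most
\begin{equation}\label{eq.alpt}
C(\psi+1)^2\sqrt{\frac sd}\,\log\frac{en}{s\sqrt{s/d}}+\theta',
\end{equation}
except with probability $Ce^{-c\sqrt s}+2\Pr(\max_i|\|X_i\|^2/d-1|\ge\theta')$. Here $C,c>0$ are absolute.

\begin{IEEEproof}[Proof of Lemma~\ref{lem.cluster}]
In this proof, $C$ and $C_1$ are absolute constants. Since $\ell\ge\nu^a$, the exceptional events below have total probability less than one when $a$ is large.

Put $\ell_2=\lfloor\eta\ell/4\rfloor$ and $\ell_1=\ell-\ell_2$. Then $(1-\eta)\ell^2\le(1-\eta/2)\ell_1^2$. For $b\in[\ell_1^2]$, let
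\[
G_b=[u_b,g_{b1},\ldots,g_{b,\nu-1}]\in\C^{\ell_1\times\nu}
\]
have independent $\mathcal{CN}(0,1)$ entries. For a list $Z=(Z_b)$ of real symmetric $\nu\times\nu$ matrices, put $\|Z\|^2=\sum_b\|Z_b\|_F^2$. Let $\cT Z$ be the traceless part of $\ell_1^{-1}\sum_bG_bZ_bG_b^H$. It lies in a real space of dimension $d=\ell_1^2-1$.

\emph{Step 1: Few clusters.} We show that, for $s=\lceil\ell_1^2\nu^{-C_1}\rceil$ with $C_1$ large,
\begin{equation}\label{eq.blockrip}
\tfrac12\|Z\|^2\le\|\cT Z\|_F^2\le\tfrac32\|Z\|^2\quad\text{if at most $s$ blocks $Z_b$ are nonzero.}
\end{equation}
Put $\theta=1/(16\nu^2)$. With high probability, $\|G_b^HG_b/\ell_1-I\|\le\theta/100$ for all $b$. Removing the trace changes the squared norm of the image of one block by at most $C\nu\|Z_b\|_F^2/\ell_1$. So $\cT$ preserves squared norms on each single block up to a factor $1\pm\theta/4$.

Let $\alpha$ index the standard orthonormal basis of the real symmetric matrices. Let $X_{b\alpha}/\ell_1$ be the image under $\cT$ of basis element $\alpha$ in block $b$. For standard complex Gaussian $g$ and traceless Hermitian $Y$, the variable $g^HYg$ is a weighted sum of independent exponentials. It has mean zero, variance $\|Y\|_F^2$, and $\psi_1$ norm at most $C\|Y\|_F$. Moreover, $gg'^H+g'g^H=g_+g_+^H-g_-g_-^H$, where $g_\pm=(g\pm g')/\sqrt2$ are independent. Each $X_{b\alpha}$ therefore meets the hypotheses of \eqref{eq.alpt}.

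To obtain independent columns, label the blocks by distinct nonzero vectors of a binary vector space of size at most $2\ell_1^2$. For a linear form $\chi$ on this space and a pair $(\alpha,\alpha')$, form the matrix whose $b$th column is $X_{b\alpha}$ if $\chi(b)=0$, and $X_{b\alpha'}$ otherwise. By \eqref{eq.alpt} and a union bound, all these at most $2\ell_1^2\nu^4$ matrices, divided by $\sqrt d$, have restricted isometry constant at most $\theta$.

For $b\ne b'$, exactly a quarter of the forms have $\chi(b)=0$ and $\chi(b')=1$. Let $z_\alpha=(z_{b\alpha})_b$ be the coordinates of $Z$. Averaging over $\chi$, and using the restricted isometry property for vectors with disjoint supports, gives
\[
\ell_1^{-2}\Big|\sum_{b\ne b'}z_{b\alpha}z_{b'\alpha'}\langle X_{b\alpha},X_{b'\alpha'}\rangle\Big|\le4\theta\|z_\alpha\|\|z_{\alpha'}\|.
\]
The sum of these bounds over $\alpha,\alpha'$ is at most $4\theta\nu^2\|Z\|^2=\|Z\|^2/4$. This proves \eqref{eq.blockrip}. Splitting the blocks into groups of size at most $s$ also gives
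\[
\|\cT\|\le T:=2\ell_1/\sqrt s\le\nu^C.
\]

\emph{Step 2: Sparse vectors.} For $y=(y_b)$ with $y_b\in\R^{\nu-1}$, let $\cT y$ denote $\cT Z$ for
\[
Z_b=\frac1{\sqrt2}\begin{bmatrix}0&y_b^T\\y_b&0\end{bmatrix}.
\]
We show that, for some $\kappa_0=\nu^{-C/\eta}$,
\begin{equation}\label{eq.sparse}
\|\cT y\|_F\ge\kappa_0\|y\|\quad\text{if $y$ has at most $(1-\eta/2)\ell_1^2$ nonzero entries.}
\end{equation}
Let $\|y\|=1$ and $\rho=1/(4T)$. Call $y$ \emph{spread} if its norm outside its $s$ largest blocks exceeds $\rho$. If $y$ is not spread, Step 1 gives $\|\cT y\|_F\ge(1-\rho)/\sqrt2-T\rho\ge1/4$. If $y$ is spread, each block outside the $s$ largest has $\|y_b\|^2\le1/s$. Hence at least $s_1=s\rho^2/2$ blocks have $\|y_b\|^2\ge\rho^2/(2\ell_1^2)$.

Put $\beta=\sqrt{s_1}/(20\ell_1)\ge\nu^{-C}$. We claim that, with high probability, every unit $e\in\C^{\ell_1}$ has $|u_b^He|\le\beta$ for at most $s_1/2$ indices $b$. For fixed $e$, the number of indices with $|u_b^He|\le2\beta$ is binomial with mean at most $s_1/100$. It exceeds $s_1/4$ with probability at most $e^{-s_1/4}$. Take a union bound over a $\beta^2$-net, which has size at most $(3/\beta^2)^{2\ell_1}$. The matrix with columns $u_b$ has norm at most $2\ell_1$. So replacing $e$ by a nearest net point changes at most $4\ell_1^2\beta^2\le s_1/4$ inner products by more than $\beta$. This proves the claim.

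Consequently, for every spread $y$,
\[
Q_y:=\sum_b\|y_b\|^2u_bu_b^H\succeq\frac{s_1\rho^2\beta^2}{4\ell_1^2}I\succeq\nu^{-C}I.
\]
Condition on vectors $u_b$ with this property. Then $\cT y$ is Gaussian, and for traceless Hermitian $Y$ the variance of $\langle Y,\cT y\rangle$ is $\tr(Y^2Q_y)/\ell_1^2$. Multiplying the maximal density by the volume of a ball in dimension $d$ gives
\[
\Pr(\|\cT y\|_F\le2\kappa_0)\le(\nu^C\kappa_0)^{\ell_1^2-1}.
\]
There are at most $(e\nu)^{\ell_1^2}$ supports to consider. For each, choose a $(\kappa_0/T)$-net inside the set of spread unit vectors on that support. It has size at most $(3T/\kappa_0)^{(1-\eta/2)\ell_1^2}$. The probability that some net point has $\|\cT y\|_F\le2\kappa_0$ is thus at most $\nu^{C\ell_1^2}\kappa_0^{\eta\ell_1^2/2-1}$. This is at most $2^{-\ell_1^2}$ for a suitable $\kappa_0=\nu^{-C/\eta}$. Together with $\|\cT\|\le T$, this proves \eqref{eq.sparse}.

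\emph{Step 3: The signatures.} Let $u_b'\sim\mathcal{CN}(0,I_{\ell_2})$ be independent of everything else. Put $\epsilon=\kappa_0/(4T\Lambda)$ and
\[
\tilde v_{bk}=\frac1{\sqrt{\ell_1}}\begin{bmatrix}u_b+\epsilon\sum_jB_{jk}g_{bj}\\u_b'\end{bmatrix},\qquad b\in[J],\ k\in[r].
\]
Let $x=(x_b)\in\cC(\cF)$. Put $X=\sum x_{bk}\tilde v_{bk}\tilde v_{bk}^H$ and $z_b=\sum_kx_{bk}$.

The lower right block of $X$ is $\ell_1^{-1}\sum_bz_bu_b'u_b'^H$. Apply \eqref{eq.alpt} to the traceless parts, with $s=n=J\le\ell^2/a$. For large $a$ the restricted isometry constant is at most $1/2$, so $\|z\|\le10\|X\|_F/\eta$.

The traceless part of the upper left block of $X$ is $\cT Z$, where
\[
Z_b=\begin{bmatrix}z_b&\epsilon(Bx_b)^T\\\epsilon Bx_b&\epsilon^2B\diag(x_b)B^T\end{bmatrix}.
\]
With $y_b=\sqrt2\,\epsilon Bx_b$, it follows that
\[
\|\cT y\|_F\le(1+10T/\eta)\|X\|_F+T\epsilon^2\|x\|.
\]
Let $y'$ retain the first $d_b$ entries of each $y_b$. By \eqref{eq.resolve} and \eqref{eq.sparse},
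\[
\|\cT y\|_F\ge(\kappa_0-T\nu^{-a})\|y'\|\ge\frac{\kappa_0\epsilon}{2\Lambda}\|x\|.
\]
Combining these inequalities gives $\|x\|\le176\,T^2\Lambda^2\|X\|_F/(\eta\kappa_0^2)$.

With high probability all $\|\tilde v_{bk}\|^2$ lie in $[1/2,2]$. Let $v_{bk}=\tilde v_{bk}/\|\tilde v_{bk}\|$. This rescaling preserves the cones and loses at most a factor $2$ in the margin. The margin bound follows for large $a$.

Finally, the $\ell\times J$ matrix with columns $(u_b;u_b')$ has singular values in $[\sqrt J/2,2\sqrt J]$. Each matrix $[g_{1j},\ldots,g_{Jj}]$ has norm at most $2\sqrt J$. For each $k$, the terms containing $\epsilon$ therefore perturb the former matrix by at most $2\epsilon\sqrt{\nu J}\le\sqrt J/4$. Summing over $k$ and normalizing gives \eqref{eq.frame}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm.margin}}\label{app.margin}

Put $\tau_k=k/(r+1)$, and let $P_d=(\tau_k^j)$ be the $d\times r$ matrix with $0\le j<d$ and $k\in[r]$. For $\cF\subseteq[r]$, let $\cZ\subseteq[r+1]$ consist of $\cF$ and the successor of each maximal run of odd length. Then $\cZ$ is a disjoint union of adjacent pairs, and $|\cZ|=\omega(\cF)$. Put
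\[
\pi(\cF)=\min_{k\in[r]}\prod_{j\in\cZ\setminus\{k\}}|\tau_j-\tau_k|.
\]

\begin{lemma}\label{lem.moment}
If $d>\omega(\cF)$, then $\|x\|\le4^d\pi(\cF)^{-2}\|P_dx\|$ for all $x\in\cC(\cF)$.
\end{lemma}
\begin{IEEEproof}
Write $\pi=\pi(\cF)\le1$. The polynomial $f(\tau)=\prod_{j\in\cZ}(\tau-\tau_j)$ has degree less than $d$, and its coefficient vector has norm at most $2^d$. Its roots come in adjacent pairs, so $f(\tau_k)\ge\pi$ for $k\in[r]\setminus\cZ$. For these $k$ we have $x_k\ge0$. Hence
\[
\sum_{k\notin\cZ}|x_k|\le2^d\|P_dx\|/\pi .
\]
For $k\in\cZ\cap[r]$, pairing $x$ with $f(\tau)/(\tau-\tau_k)$ gives $\pi|x_k|\le2^d\|P_dx\|+\sum_{j\notin\cZ}|x_j|$. Thus $\|x\|_1\le(2d-1)2^d\pi^{-2}\|P_dx\|$, which implies the claim.
\end{IEEEproof}

Let $a$ be the constant of Lemma~\ref{lem.cluster} for $\eta/2$, and let $a'=\max\{a,6/\eta\}$. Take $\ell=L$, $J=\lfloor L^2/a'\rfloor$, $r=\lceil2Ra'\rceil$, and $\nu=r+3$. For large $L$, the size conditions of that lemma hold and $Jr\ge N$. Define
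\[
\Lambda_0=(r+2)(2r+2)^{2r+4},\qquad h=\frac{\nu^{-a}}{\Lambda_0},\qquad B=\frac{\diag(1,h,\ldots,h^{r+1})\,P_{r+2}}{r+2}.
\]
Then $\|B\|\le1$. For any $\cF'\subseteq[r]$, let $d=\omega(\cF')+1\le r+2$. Since $\pi(\cF')\ge(r+1)^{-d}$, Lemma~\ref{lem.moment} shows that, for $x\in\cC(\cF')$,
\[
\|(Bx)_{\le d}\|\ge h^{d-1}\|x\|/\Lambda_0,\qquad\text{while}\qquad\|(Bx)_{>d}\|\le h^d\|x\|.
\]
So $d$ resolves $\cF'$ with $\Lambda=\Lambda_0h^{-r-1}$, a constant depending only on $\eta$ and $R$.

Split $[Jr]$ into $J$ consecutive clusters. Each boundary between clusters cuts at most one pair of a cover of $\cF$. Hence
\[
\sum_b(\omega(\cF_b)+1)\le\omega(\cF)+3J\le(1-\eta/2)L^2.
\]
Lemma~\ref{lem.cluster} gives the required bounds on the margin and on the operator norm. Discarding the last $Jr-N$ columns preserves both.

\subsection{Proof of Theorem~\ref{thm.exact}}\label{app.exact}

We first obtain margins that are polynomial in the activity ratio. As before, $\delta=2p/(1+p)$.

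\begin{lemma}\label{lem.inner}
For every $\eta\in(0,1/10]$ there is a constant $C$ such that the following holds for all $p\in(0,1]$. In each case below there is a matrix $V\in\C^{\ell\times n}$ with unit columns and $(1-4\eta)\ell^2\le\delta n\le\ell^2$ that has the stated properties, where $\cF\subseteq[n]$ is Bernoulli$(p)$.
\begin{enumerate}
\item If $\ell\ge\Lambda\ge(2/p)^C$, then $(\ell/\Lambda)I\preceq VV^H\preceq\Lambda\ell I$ and $\Pr(\kappa(V,\cF)<1/\Lambda)\le e^{-\ell^2/\Lambda}$.
\item If $N\ge\max\{2/p,\ell\}$ and $\ell\ge(2\log N)^C$, then $\Pr(\kappa(V,\cF)<N^{-C})\le N^{-2}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $a$ be as in Lemma~\ref{lem.cluster}, and let $C'$ be large in terms of $\eta$. Take $m=\lceil C'\log(2/p)\rceil$ in case 1, and $m=\lceil C'\log N\rceil$ in case 2. Put
\[
r=\lfloor(1-\eta)m/\delta\rfloor,\qquad J=\lfloor(1-2\eta)\ell^2/m\rfloor,\qquad n=Jr.
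\]
For large $C$, the bounds on $n$ hold, and $100\ell\le J\le\ell^2/a$. Also $pr\le m$ and $r+1\le e^m$.

Consider one cluster, with a Bernoulli$(p)$ set $\cF'\subseteq[r]$. By Lemma~\ref{lem.weight}, $\omega(\cF')<m$ except with probability $2e^{-\eta^2m/12}$. For $0\le k\le r$, let $\pi_k=\prod_{j\in\cF'\setminus\{k\}}|\tau_j-\tau_k|$. By independence,
\[
\E\,\pi_k^{-1/2}\le\exp\Big(p\sum_{j\in[r]\setminus\{k\}}|\tau_j-\tau_k|^{-1/2}\Big)\le e^{4p(r+1)}\le e^{5m}.
\]
By Markov's inequality, all $\pi_k\ge e^{-14m}$ except with probability $(r+1)e^{-2m}\le e^{-m}$. Since $\cZ\subseteq\cF'\cup(\cF'+1)$, we have $\pi(\cF')\ge\min_{k\in[r]}\pi_k\pi_{k-1}$. Lemma~\ref{lem.moment} now shows that, except with probability $3e^{-\eta^2m/12}$,
\[
\|x\|\le e^{58m}\|P_mx\|\quad\text{for all }x\in\cC(\cF').
\]
Call the cluster \emph{good} if this holds, and \emph{bad} otherwise.

In case 2, all $J\le N^2$ clusters are good except with probability $N^{-2}$. Apply Lemma~\ref{lem.cluster} with $B=P_m/\sqrt{mr}$, $\nu=m+1$, and all $d_b=m$. The parameter in \eqref{eq.resolve} is $\sqrt{mr}\,e^{58m}$, which is polynomial in $N$.

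In case 1, put $\nu=m+r+1$ and $h=\nu^{-a}e^{-58m}$. Let $B$ be $P_m$ stacked above $hI_r$, divided by $2\sqrt{mr}$. With the parameter $2\sqrt{mr}/h$ in \eqref{eq.resolve}, good clusters are resolved by $m$, and all clusters are resolved by $m+r$. This parameter and $\nu$ are polynomial in $2/p$.

A cluster is bad with probability at most $\eta p/2$. By Hoeffding's inequality, at most $\eta pJ$ clusters are bad, except with probability $e^{-\eta^2p^2J/2}$. In that event $\sum_bd_b\le Jm+\eta pJr\le(1-\eta)\ell^2$. Lemma~\ref{lem.cluster} gives all the assertions for large $C$.
\end{IEEEproof}

We turn to the theorem. Put $p=K/N$, and use Lemma~\ref{lem.inner} with $\eta/10$. Fix $\Lambda=(2/p)^{C_2}\ge\max\{2/p,1/\gamma_{\min}\}$, where $C_2$ is large in terms of $\eta$ and $\gamma_{\min}$. The hypothesis of the theorem lets us assume that $K$ is large.

By \eqref{eq.condition}, it suffices to treat Bernoulli$(p)$ active sets outside an event of probability $K^{-2}$. We may also use fewer than $L$ symbols, because padding the signatures with zeros adds only a constant to the objective in \eqref{eq.mle}. Let $a_1$ be a large absolute constant.

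Suppose first that $K<\Lambda^{a_1}$. Use case 2 of Lemma~\ref{lem.inner} with $\ell=\lfloor\sqrt{(1+\eta)m^\star}\rfloor$. Then $n\ge N$, and we keep $N$ columns. Since $\|\Sigma^0\|\le2K$, Proposition~\ref{prop.finite} gives $\|\hat\gamma-\gamma^0\|\le N^{C_3}/\sqrt M$ for a constant $C_3$. Here $N=K/p\le\Lambda^{a_1+1}$, so the theorem follows. From now on, $K\ge\Lambda^{a_1}$.

\emph{Step 1: Concatenated signatures.} Take $v_1,\ldots,v_n$ from case 1 of Lemma~\ref{lem.inner}, with $\ell=\lceil2\Lambda\sqrt{\log K}\rceil$. Let $q$ be the smallest odd integer with $q(q-1)n\ge N$. Then $q\ge\sqrt K/\ell$ is large, and the bounds on $n$ give $K\le(q\ell)^2\le(1+\eta)m^\star\le4K$. We use $L=q\ell$ symbols.

Orient the complete graph on $[q]$ so that every vertex has $(q-1)/2$ outgoing arcs. Let $t=\Lambda^{-a_0}$, where $a_0$ is a large absolute constant. To each arc $e=(i\to j)$ assign the $2n$ signatures
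\[
(e_i+t\phi e_j)\otimes v_k,\qquad\phi\in\{1,\sqrt{-1}\},\quad k\in[n],
\]
where $e_i$ are the coordinate vectors of $\C^q$. Call $(\phi,k)$ the \emph{type} of the signature. All signatures have norm $\sqrt{1+t^2}$. The matrix $S$ consists of their normalizations. For the analysis we absorb this factor into the noise, so that $\sigma^2\le2L$.

There are fewer than $4qn$ surplus signatures. Discard them from at most two outgoing arcs of each vertex, and call the other arcs \emph{complete}. Each vertex has at least $q/3$ complete outgoing arcs. Give the discarded devices independent Bernoulli marks too, but fix their true and estimated coefficients at zero. Let $\cF_e$ be the set of marked types on arc $e$.

For $x\in\R^{2n}$ define
\[
Ax=\sum_{\phi,k}x_{\phi k}\bar\phi\,v_kv_k^H,\qquad A_0x=\sum_{\phi,k}x_{\phi k}v_kv_k^H,\qquad\|x\|_+^2=\|Ax\|_F^2+\|x\|^2.
\]
The two values of $\phi$ give the Hermitian and skew-Hermitian parts of $Ax$, which are orthogonal. Outside an event of probability $K^{-2}$, the following hold.
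\begin{itemize}
\item[(P1)] For every arc $e$ and every $x\in\cC(\cF_e)$, we have $\|x\|\le\Lambda\|Ax\|_F$.
\item[(P2)] Among the complete outgoing arcs of any vertex, each type is active with frequency $p\pm p/(8n)$, and each pair of distinct types with frequency $p^2\pm p/(8n)$.
\end{itemize}
Indeed, (P1) fails with probability at most $q^2e^{-\ell^2/\Lambda}\le4K^{-7}$. By Hoeffding's inequality, (P2) fails with probability at most $8qn^2\exp(-qp^2/(96n^2))$. This is at most $K^{-3}$, because $n\le\Lambda\ell^2$, $q\ge\sqrt K/\ell$, and $K\ge\Lambda^{a_1}$. Fix an active set with both properties.

Let $x_{\cF_e}$ be $x$ with its entries outside $\cF_e$ set to zero. The Gram matrix of $A$ has unit diagonal and entries of modulus at most one. Expanding the squares and using (P2) gives, for averages over the complete outgoing arcs of any vertex,
\begin{equation}\label{eq.avg}
\|\avg_ex_{\cF_e}-px\|_+\le\frac p4\|x\|_+,\qquad\avg_e\|x_{\cF_e}\|_+^2\le2\|x\|_+^2 .
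\end{equation}
For the first bound we used $\|\cdot\|_+\le\sqrt{2n+1}\,\|\cdot\|$. The second average is at most $p^2\|x\|_+^2+2p(1-p)\|x\|^2+\frac{2n+1}{8n}\|x\|^2$.

\emph{Step 2: Global estimates.} Write $X\lesssim Y$ if $X\le\Lambda^cY$ for an absolute constant $c$ that does not depend on $a_0$. By taking $a_0$ large, we can absorb a term $tX$ on the right of such an inequality into $X$ on the left.

Partition $L\times L$ matrices into $\ell\times\ell$ blocks $X_{ij}$. Let $X_i$ be the $i$th block row, and put $|X|_i=\|X_i\|_F/\sqrt q$. Let $D$ be the block diagonal part of $\Sigma^0/L$. By (P2) and the bounds on $VV^H$,
\[
\frac1{3\Lambda^3}I\preceq D\preceq3\Lambda I,\qquad\|\Sigma^0_{ij}\|\le2t\Lambda\ell\quad(i\ne j).
\]
In particular, $\|\Sigma^0\|\lesssim L$ and $\|(\Sigma^0)^{-1}\|\lesssim1/L$. By Lemma~\ref{lem.noise}, with probability at least $1-q^2e^{-2\ell^2}\ge1-1/K$,
\[
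\max_{i,j}\|\Xi_{ij}\|_F\le\xi:=17\|\Sigma^0\|\ell/\sqrt M\lesssim\sqrt{K\log K/M}.
\]
If the constant $C$ in the theorem is large, then $\xi\le t^4$. The rest of the proof is deterministic, and shows that $\|\hat\gamma-\gamma^0\|_\infty\lesssim\xi/t$. This implies the theorem.

We have $\|\Xi\|_F\le q\xi$, so \eqref{eq.global} gives $\|\Delta\|_F\lesssim q\xi$. Put $\rho_i=\xi+|\Delta|_i$. Then
\begin{equation}\label{eq.rms}
q^{-1}\textstyle\sum_i\rho_i^2\lesssim\xi^2 .
\end{equation}
Write $\Sigma(\hat\gamma)/L=D+H$. Then $\|H\|\lesssim t$ and $\|H_i\|\lesssim(t+\rho_i)/\sqrt q$. Define
\[
G=(D+H)^{-1}(\Delta-\Xi)(D+H)^{-1},\qquad E=HG(D+H)+DGH.
\]
Both matrices are Hermitian, $\|G\|_F\lesssim q\xi$, and
\begin{equation}\label{eq.G}
G_{ij}=D_{ii}^{-1}(\Delta-\Xi-E)_{ij}D_{jj}^{-1}.
\end{equation}
The definition of $E$ gives $|E|_i\lesssim(t+\rho_i)\xi+t|G|_i\lesssim t\rho_i+t|G|_i$. Equation \eqref{eq.G} gives $|G|_i\lesssim\rho_i+|E|_i$. Hence
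\begin{equation}\label{eq.rows}
|G|_i\lesssim\rho_i,\qquad|E|_i\lesssim t\rho_i .
\end{equation}

\emph{Step 3: The optimality conditions.} The derivative of the objective in the coefficient of a signature $s$ is $s^HGs/L^2$. At $\hat\gamma$ it is nonnegative, and it vanishes if the estimated coefficient is positive. For $e=(i\to j)$ define the linear forms
\[
\lambda_i(x)=\langle G_{ii},A_0x\rangle,\qquad\zeta_e(x)=\lambda_i(x)+2t\langle G_{ij},Ax\rangle+t^2\lambda_j(x).
\]
The coefficients of $\zeta_e$ are the numbers $s^HGs$ for the signatures on $e$. Let $x_e$ be the part of $\hat\gamma-\gamma^0$ on $e$. The optimality conditions and (P1) give
\begin{equation}\label{eq.kkt}
\zeta_e(x_e)\le0,\qquad\Delta_{ij}=tAx_e,\qquad\|x_e\|_+\lesssim\|\Delta_{ij}\|_F/t .
\end{equation}
The forms $\lambda_i$ couple different arcs. We bound their dual norms $\mu_i=\max\{\lambda_i(x):\|x\|_+=1\}$.

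Let $\cO=\{i:\rho_i>t^3\}$. By \eqref{eq.rms}, $|\cO|\lesssim t^2q$. Fix $i\notin\cO$. Call a complete arc $e=(i\to j)$ \emph{regular} if $j\notin\cO$ and $\|\Delta_{ij}\|_F\le t^2$. By Markov's inequality, the fraction of irregular arcs among the complete outgoing arcs of $i$ is $\lesssim t^2$.

On a regular arc, $\|x_e\|\le\Lambda t<\gamma_{\min}$, so every active device has a positive estimate. Thus $\zeta_e(x_{\cF_e})=0$ for every $x$. Choose $x$ attaining $\mu_i$, and put $\bar\mu^2=q^{-1}\sum_{j\notin\cO}\mu_j^2$. On regular arcs,
\[
|\lambda_i(x_{\cF_e})|\le(2t\|G_{ij}\|_F+t^2\mu_j)\|x_{\cF_e}\|_+ .
\]
On the others, use $|\lambda_i(x_{\cF_e})|\le\mu_i\|x_{\cF_e}\|_+$. By \eqref{eq.avg} and the Cauchy--Schwarz inequality,
\[
\tfrac34p\,\mu_i\le\avg_e\lambda_i(x_{\cF_e})\lesssim t\mu_i+t|G|_i+t^2\bar\mu .
\]
Hence $\mu_i\lesssim t\rho_i+t^2\bar\mu$. Taking the root mean square over $i\notin\cO$ and using \eqref{eq.rms}, we obtain
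\begin{equation}\label{eq.mu}
\bar\mu\lesssim t\xi,\qquad\mu_i\lesssim t\rho_i\quad(i\notin\cO).
\end{equation}

\emph{Step 4: Every block row is accurate.} Let $\cU\supseteq\cO$. Sum $\zeta_e(x_e)\le0$ over all arcs with an endpoint in $\cU$. For $i\in\cU$, the terms containing $\lambda_i$ add up to $\langle G_{ii},\Delta_{ii}\rangle$. By \eqref{eq.kkt} and \eqref{eq.mu},
\[
\sum_{(i,j):\,i\in\cU\text{ or }j\in\cU}\langle G_{ij},\Delta_{ij}\rangle\lesssim\sum_{i\in\cU}\sum_{j\notin\cU}\frac{\mu_j}t\|\Delta_{ij}\|_F\lesssim q\xi\sum_{i\in\cU}\rho_i .
\]
Insert \eqref{eq.G} on the left. We have $\langle D_{ii}^{-1}\Delta_{ij}D_{jj}^{-1},\Delta_{ij}\rangle\ge(3\Lambda)^{-2}\|\Delta_{ij}\|_F^2$. By \eqref{eq.rows} and Hermitian symmetry, the terms containing $\Xi$ and $E$ have total modulus $\lesssim q\sum_{i\in\cU}(\xi+t\rho_i)\rho_i$. Therefore $\sum_{i\in\cU}\rho_i^2\lesssim\sum_{i\in\cU}(\xi\rho_i+t\rho_i^2)$, and so
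\[
\sum_{i\in\cU}\rho_i^2\lesssim|\cU|\,\xi^2 .
\]
If $\cO$ were nonempty, the choice $\cU=\cO$ would give $t^6\lesssim t^8$, which is false for large $a_0$. So $\cO$ is empty, and we may take $\cU=\{i\}$. This gives $\rho_i\lesssim\xi$ and $\mu_i\lesssim t\xi$ for every $i$.

\emph{Step 5: Every block is accurate.} We now have $\|H_i\|\lesssim t/\sqrt q$ and $\|G_i\|_F\lesssim\sqrt q\,\xi$. Since
\[
E_{ij}=H_iG_j^HD_{jj}+D_{ii}G_iH_j^H+H_iGH_j^H,
\]
it follows that $\|E_{ij}\|_F\lesssim\xi$. For a single arc, \eqref{eq.kkt} gives
\[
2\langle G_{ij},\Delta_{ij}\rangle\le(\mu_i+\mu_j)\|x_e\|_+\lesssim\xi\|\Delta_{ij}\|_F .
\]
Inserting \eqref{eq.G} once more yields $\|\Delta_{ij}\|_F\lesssim\xi$. Thus $\|x_e\|\lesssim\xi/t$ on every arc, as required.

\subsection{Proof of Theorem~\ref{thm.converse}}\label{app.converse}

Take $K_0\ge400^2$, so that $K\ge200L$. For a set $\mathcal A$, write $\Sigma_{\mathcal A}=\sigma^2I+\sum_{n\in\mathcal A}s_ns_n^H$. Then
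\begin{equation}\label{eq.leverage}
\sum_{n\in\mathcal A}s_n^H\Sigma_{\mathcal A}^{-1}s_n\le L .
\end{equation}

\emph{The logarithmic term.} Reveal to the detector the set $\mathcal A$ consisting of $\cF$ and one uniformly chosen inactive device. Given $\mathcal A$, the inactive device $n$ is uniform on $\mathcal A$. By \eqref{eq.leverage}, at least half of the candidates have $b_n:=s_n^H\Sigma_{\mathcal A}^{-1}s_n\le2L/K\le1/2$. For each of them, the Kullback--Leibler divergence of the observations from $\mathcal{CN}(0,\Sigma_{\mathcal A})^{\otimes M}$ is
\[
M(-b_n-\log(1-b_n))\le4ML^2/K^2 .
\]
For some $\mathcal A$, the success probability given that $n$ is one of these candidates is at least $1/2$. Fano's inequality gives $4ML^2/K^2+\log2\ge\frac12\log(K/2)$. Hence
\begin{equation}\label{eq.logterm}
M\ge\tfrac1{32}K\log(K/8).
\end{equation}

\emph{The polynomial term.} By \eqref{eq.logterm}, we may assume that $N\ge4K$. Reveal a uniformly chosen subset $\mathcal A\subset\cF$ of size $\lfloor K/2\rfloor$. Call $n\notin\mathcal A$ \emph{heavy} if $b_n:=s_n^H\Sigma_{\mathcal A}^{-1}s_n>200L/K$, and \emph{light} otherwise.

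For uniform $n\notin\mathcal A$, we have $b_n/(1+b_n)=s_n^H\Sigma_{\mathcal A\cup\{n\}}^{-1}s_n$. By \eqref{eq.leverage} and exchangeability, its mean is at most $2L/K$. So $n$ is heavy with probability at most $1/50$. By Markov's inequality, with probability at least $23/25$, at least half of $[N]\setminus\mathcal A$ and at least half of $\cF\setminus\mathcal A$ are light.

Reveal also the heavy members of $\cF$. Fix revealed data in the above event for which the conditional success probability is at least $1/2$. The unknown part of $\cF$ is then a uniform $k$-subset of at least $N/4$ light devices, with $K/4\le k\le K$. By Fano's inequality, its mutual information $\mathsf I$ with the observations satisfies
\[
\mathsf I\ge\frac K8\log\frac N{4K}-1 .
\]

The observations depend on this subset only through $Q=\Sigma_{\mathcal A}^{-1/2}\Sigma_{\cF}\Sigma_{\mathcal A}^{-1/2}\succeq I$. The variance bound for sampling without replacement gives $\E\|Q-\E Q\|_F^2\le K(200L/K)^2$. Obtain $Q'$ by adding independent Gaussian noise of variance $1/M$ to each of the $L^2$ orthonormal real coordinates of $Q$. The Gaussian channel capacity bound gives
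\[
I(Q;Q')\le\frac{L^2}2\log\Big(1+4\cdot10^4\,\frac MK\Big).
\]
Let $Q''$ be the Frobenius projection of $Q'$ onto $\{X:X\succeq I\}$. The divergence between $\mathcal{CN}(0,Q)$ and $\mathcal{CN}(0,Q'')$ is at most its symmetrization,
\[
\tr\big((Q-Q'')Q''^{-1}(Q-Q'')Q^{-1}\big)\le\|Q-Q''\|_F^2\le\|Q-Q'\|_F^2 .
\]
So, given $Q'$, the observations carry at most $M\,\E\|Q-Q'\|_F^2=L^2$ nats about $Q$. Since $L^2\le4K$, we conclude that
\[
\frac K8\log\frac N{4K}-1\le2K\log\Big(1+4\cdot10^4\,\frac MK\Big)+4K .
\]
Thus $1+4\cdot10^4M/K\ge e^{-3}(N/4K)^{1/16}$. Together with \eqref{eq.logterm}, this proves the theorem.

\end{document}
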